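\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assertion}[theorem]{Assertion}

\begin{document}

\title{Classification and embeddedness of minimal disks with finite
  total curvature in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Pyo and Rodr\'\i guez discovered in~\cite{pr} that a complete
  embedded minimal disk of finite total curvature in $\H^2\times\R$
  need not be a vertical plane or a Scherk graph. The known
  non-graphical disks are obtained by Schwarz reflection, and their
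  embeddedness is open in several cases.

  We classify all complete minimal disks of finite total curvature in
  $\H^2\times\R$: they correspond to harmonic polynomials with a sign
  at each critical point. We then prove an embeddedness criterion, with
  a constant independent of the total curvature, and show that it is
  sharp up to the value of this constant. It follows that the embedded
  disks have asymptotic density one in the space of parameters. In
  particular, for every $d\geq2$ there are $(2d-2)$-parameter families
  of properly embedded, non-graphical minimal disks of total curvature
  $-2\pi d$.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10,
Secondary 53C42, 58E20

\section{Introduction}

The complete simply-connected minimal surfaces of finite total
curvature in $\R^3$ are well understood. The Weierstrass representation
describes each of them by a pair of coprime polynomials, and the plane
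is the only embedded one (see~\cite{jm,oss}).

In $\H^2\times\R$, the theory of finite total curvature was founded by
Hauswirth and Rosenberg~\cite{hr} and developed in~\cite{hmr,hnst}.
Embedded examples with non-trivial topology can be found
in~\cite{mmr,mr,p}. Here we deal with complete simply-connected
surfaces, which we call {\it disks}. The basic ones are the vertical
planes and the Scherk graphs over ideal polygons~\cite{cr}. Pyo and
Rodr\'\i guez~\cite{pr} proved that total curvature $-2\pi$
characterizes the Scherk graph over an ideal quadrilateral. They also
found embedded disks which are not graphs, the twisted Scherk examples.
These contain a vertical line and have total curvature $-4k\pi$.
Recently, Castro-Infantes and Rodr\'\i guez~\cite{cir} listed the
possible asymptotic boundaries of embedded surfaces of total curvature
$-4\pi$ and $-6\pi$. They constructed non-graphical disks of total
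curvature $-2(2k-1)\pi$, whose embeddedness they leave open, and asked
whether the one-parameter family of twisted Scherk examples completes
the classification for $-4\pi$.

We first describe all the minimal disks of finite total curvature
(Theorem~\ref{th:class}). The height function of such a disk is a
harmonic polynomial $h$ on $\C$, and at each critical point of $h$ the
normal points either up or down. We show that $h$ and these signs can
be prescribed freely, and that they determine the surface. Equal signs
give the Scherk graphs. Thus every disk comes from a Scherk graph by
reversing the normal at some of its saddle points.

Our main result says when the surface so obtained is embedded. Let
$Z_+$ and $Z_-$ be the sets of points where the normal is up and down,
and let $h^*$ be the harmonic conjugate of $h$. We prove in
Theorem~\ref{th:emb} that there is a universal $\varepsilon_0>0$ such
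that the disk is properly embedded whenever
\[
\sum_{p\in Z_+}\ \sum_{q\in Z_-}e^{-|h^*(p)-h^*(q)|}\leq\varepsilon_0 ,
\]
the points being counted with multiplicity. (The theorem is stated with
a larger distance in the exponent.) A generic polynomial satisfies this
condition after multiplication by a large constant. So, in contrast
with $\R^3$, almost all the disks are embedded, in the sense of
asymptotic density (Corollary~\ref{cor}). This gives non-graphical
embedded disks for every total curvature $-2\pi d$ with $d\geq2$, in
families of the maximal dimension $2d-2$. For $d=2$, it shows that the
twisted Scherk examples do not complete the classification.

The criterion has the right form: for any positive numbers of upward
and downward points, it becomes false if $\varepsilon_0$ is replaced by
a number greater than $1/2$ (Theorem~\ref{th:sharp}). We do not compute
the best $\varepsilon_0$, and we do not determine the exact boundary of
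the set of embedded disks.

The analysis needed for the classification is close to earlier work.
Encoding a harmonic map into $\H^2$ by a splitting of the zeros of its
Hopf differential goes back to Hitchin~\cite{hi}. The case of equal
signs is covered by Wan and Au~\cite{wa} and by Han, Tam, Treibergs and
Wan~\cite{httw}; see also~\cite{fm} for complete minimal graphs. For
arbitrary signs, the unique solvability of our equation falls under the
general theory of Li and Mochizuki~\cite{lm}, but we give a short
direct proof. For the embeddedness, we compare the disk with the Scherk
graph which has the same height function. The pointwise inequality
between the two is the domination principle of Deroin and
Tholozan~\cite{dt} (see also~\cite{dms}). The new ingredient is a
weighted integral bound for their difference, which does not depend on
the degree of $h$.

\section{Preliminaries}
\label{sec:prelim}

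We write $\dist$ for the distance in $\H^2$ or in $\H^2\times\R$, and
$B(o,r)$ for an open disk of $\H^2$. The letter $C$ denotes universal
positive constants.

Let $X=(F,h)$ be a conformal minimal immersion of a simply-connected
Riemann surface into $\H^2\times\R$, with $h$ non-constant. Let
$\nu=\langle N,\partial_t\rangle$, where the unit normal $N$ is chosen
so that $\nu$ has the sign of the Jacobian of $F$. The map $F$ is
harmonic, with Hopf differential $-h_z^2\,dz^2$, and $h=\im w$ for a
holomorphic function
\[
w=x+it .
\]
The zero set $Z$ of $dw$ is the disjoint union of the sets
$Z_\pm=\{\nu=\pm1\}$. We call $m_p$ the order of $dw$ at $p\in Z$.

Outside $Z$ we use $w$ as a local coordinate and write
$\nu=\tanh\omega$. The induced metric is $ds=\cosh\omega\,|dw|$. There
is a positive orthonormal frame $e_1,e_2$ of $\H^2$ along $F$ such that
\begin{equation}\label{eq:frame}
  dF=\cosh\omega\,dx\;e_1+\sinh\omega\,dt\;e_2,\qquad
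  \langle\nabla e_1,e_2\rangle=*d\omega=\omega_x\,dt-\omega_t\,dx ,
\end{equation}
and $\omega$ solves the sinh-Gordon equation (see~\cite{hr,hst})
\begin{equation}\label{eq:sg}
  \omega_{xx}+\omega_{tt}=\sinh\omega\cosh\omega .
\end{equation}
Indeed, the first formula in~\eqref{eq:frame} expresses conformality,
the second one follows from $\nabla_tF_x=\nabla_xF_t$ and
$\nabla_xF_x+\nabla_tF_t=0$, and~\eqref{eq:sg} is the curvature
equation of $\H^2$. Conversely, if $\omega$ solves~\eqref{eq:sg}, the
forms in~\eqref{eq:frame} satisfy the structure equations of $\H^2$,
and the resulting map $(F,t)$ is a conformal minimal immersion.

Since $e^{\pm\omega}=(1\pm\nu)\cosh\omega$, in any conformal coordinate
$z$ we have that
\begin{equation}\label{eq:sing}
  e^{\pm\omega}|w'(z)|\ \mbox{ is smooth and positive near } Z_\pm .
\end{equation}
If $\omega,\widetilde\omega$ come from two immersions with the same
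$w$, then $v=\omega-\widetilde\omega$ satisfies
\begin{equation}\label{eq:diff}
  \Delta_z v=k\,v,\qquad
  k=|w'|^2\int_0^1\cosh(2\widetilde\omega+2sv)\,ds>0 .
\end{equation}
By~\eqref{eq:sing}, $v$ and $k$ extend smoothly, with $k>0$, to the
points of $Z$ where the two normals agree.

We will use the following two results.

\begin{theorem}\cite{hr}\label{th:hr}
  A complete orientable minimal surface of finite total curvature in
  $\H^2\times\R$ is conformally a finitely punctured compact Riemann
  surface, and the Hopf differential of $F$ is meromorphic at the
  punctures.
\end{theorem}

\begin{theorem}\cite{httw,wa}\label{th:httw}
  Every polynomial quadratic differential of degree $n\geq1$ is the
  Hopf differential of an orientation-preserving harmonic
  diffeomorphism from $\C$ onto the interior of a convex ideal polygon
  of $\H^2$ with $n+2$ vertices.
\end{theorem}

For the rest of this section, $w$ is a non-constant polynomial on $\C$.
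Let $\delta(p)$ be the distance from $p$ to $Z$ in the complete flat
metric $|dw|$. The next estimate is standard~\cite{hr,mi}.

\begin{lemma}\label{lem:decay}
  Any solution of~\eqref{eq:sg} on $\C\setminus Z$ satisfies
  $|\omega|+|\omega_x|+|\omega_t|\leq Ce^{-\delta/2}$ at the points
  where $\delta\geq1$.
\end{lemma}

\begin{proof}
  Let $1\leq r\leq\delta(p)$. A branch of $w^{-1}$ lets us regard
  $\omega$ as a solution on a Euclidean disk $D_r$ centered at $p$. On
  $\{|\zeta|<1/2\}$, the function
  $\beta=\log\big(4/(\frac14-|\zeta|^2)\big)$ satisfies
  $\Delta\beta=e^{2\beta}/16\leq\sinh\beta\cosh\beta$, and it blows up
  at the boundary. Comparison with its translates gives
  $|\omega|\leq\log16$ on $D_{r-1/2}$. As $\Delta|\omega|\geq|\omega|$,
  we get $|\omega|\leq(\log16)\,I_0(|\zeta|)/I_0(r-1/2)$ there, where
  $I_0$ is the modified Bessel function. Interior estimates on
  $D_{1/2}$ bound the gradient.
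\end{proof}

Since $\delta\geq|w|-\max_Z|w|$, both $\omega$ and its gradient decay
faster than any power of $|z|$ at infinity.

For $p,q\in\C$ we define the {\it flux distance}
\[
\rho(p,q)=\inf_\gamma\int_\gamma|dx|\ \geq\ |x(p)-x(q)| ,
\]
where $\gamma$ ranges over the paths from $p$ to $q$. It depends only
on $h$, because $-x$ is a harmonic conjugate of $h$. On a minimal
surface of height $h$, the integral is the unsigned flux of
$\partial_t$ across $\gamma$.

Suppose that $w'$ has degree $d\geq1$. Theorem~\ref{th:httw} provides a
harmonic diffeomorphism $F^0:\C\to\Pi$ with Hopf differential
$-h_z^2\,dz^2$, where $\Pi$ is an open ideal polygon with $2d+2$
vertices. Then $X^0=(F^0,h)$ conformally parameterizes a minimal graph
$S$ over $\Pi$, which is complete because $ds\geq|dw|$.
By~\eqref{eq:frame} we have $|dF^0|\geq|dx|$. As $\Pi$ is convex, this
gives
\begin{equation}\label{eq:rho}
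  \rho(p,q)\leq\dist(F^0(p),F^0(q)).
\end{equation}
In particular $w$ is bounded wherever $X^0$ is, so $X^0$ is proper.
Hence the height tends to $+\infty$ or to $-\infty$ along each side of
$\Pi$. The signs alternate, by the flux formula applied near a
vertex~\cite{cr}. We call $S$ the {\it Scherk graph of} $h$, and we
denote its intrinsic distance by $d_S$.

\begin{lemma}\label{lem:scherk}
  The second fundamental form of $S$ and each of its covariant
  derivatives are bounded independently of $h$. Moreover, there is a
  universal $c_0>0$ such that
  \[
  \dist(X^0(p),X^0(q))\geq c_0\min\{d_S(p,q),1\}
  \qquad\mbox{for all } p,q\in\C .
  \]
\end{lemma}

\begin{proof}
  A complete, two-sided, stable minimal surface in $\H^2\times\R$ has
  universally bounded second fundamental form~\cite{rst}. This applies
  to the graph $S$, and elliptic estimates bound the derivatives. It
  also gives a universal $r\in(0,1)$ such that the ambient distance is
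  at least $d_S/2$ when $d_S\leq r$.

  So if the inequality fails, there are Scherk graphs $S_n$ over
  polygons $\Pi_n$, and pairs of points of $S_n$ at intrinsic distance
  greater than $r$ whose ambient distance tends to zero. We move the
  first point of each pair to a fixed position. Small intrinsic disks
  of a fixed radius around the two points are disjoint, and they
  subconverge smoothly to minimal disks with a common center. The
  limits do not cross, so they agree near the center by the maximum
  principle. Thus $S_n$ contains two disjoint normal graphs $D_n,D_n'$
  over a fixed disk, both converging to it. Let $U_n$ be the region
  between them. It is a union of geodesic segments with endpoints in
  $S_n$, so its closure lies in the convex set $\Pi_n\times\R$. The
  area of its lateral boundary $L_n$ tends to zero.

  The upward unit normals to the vertical translates of $S_n$ form a
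  divergence-free field on $\Pi_n\times\R$. We apply the divergence
  theorem to the part of $U_n$ below $S_n$ and to the part above $S_n$,
  and subtract. Every piece of $S_n$ contributes positively, so
  $\mathrm{Area}(D_n)+\mathrm{Area}(D_n')\leq\mathrm{Area}(L_n)$. This
  is impossible for large $n$.
\end{proof}

\section{Minimal disks with finite total curvature}
\label{sec:class}

Let $w$ be a polynomial of degree $d+1\geq1$, let $h=\im w$, and choose
any function $\sigma:Z\to\{1,-1\}$ on the zero set of $w'$. We factor
$w'=PQ$, where $P$ vanishes exactly on $Z_+=\sigma^{-1}(1)$ and $Q$
exactly on $Z_-=\sigma^{-1}(-1)$. We look for an immersion of $\C$ with
height $h$ and with $\nu=\sigma$ on $Z$. In view of~\eqref{eq:sg}
and~\eqref{eq:sing}, we need $\omega=u-\log|P/Q|$, where $u$ is a
smooth solution on $\C$ of
\begin{equation}\label{eq:u}
  \Delta_zu=\tfrac14\left(|Q|^4e^{2u}-|P|^4e^{-2u}\right).
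\end{equation}

Take a smooth function $u_0$ which equals $\log|P/Q|$ outside a large
disk $D\supset Z$, with $\Delta_zu_0>0$ on $Z_+$ and $\Delta_zu_0<0$ on
$Z_-$. For a large constant $A$, the function $u_0+A$ is a
supersolution of~\eqref{eq:u}. Indeed, outside $D$ the right-hand side
is positive and $\Delta_zu_0=0$. Near $Z_-$ the negative term of the
right-hand side tends to zero as $A\to\infty$, while $\Delta_zu_0$ is
negative. On the rest of $\overline D$ the right-hand side tends
uniformly to $+\infty$. In the same way, $u_0-A$ is a subsolution.
Solving the Dirichlet problem between them on an exhaustion by disks
and taking a limit, we obtain an entire solution $u$.

The forms in~\eqref{eq:frame} are singular on $Z$, but a rotation of
the frame removes the singularities. We regard the tangent planes of
$\H^2$ as complex lines and set $\widehat e=e^{i\arg(P/Q)}e_1$. Since
$d\arg(P/Q)=*d\log|P/Q|$, the equations~\eqref{eq:frame} become
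\begin{equation}\label{eq:smooth}
  dF=\tfrac12\left(e^uQ^2\,dz+e^{-u}\overline P^2d\bar z\right)\widehat e,
  \qquad \nabla\widehat e=i\,(*du)\,\widehat e .
\end{equation}
These forms are smooth on $\C$. They satisfy the structure equations of
$\H^2$ outside $Z$, hence everywhere. So they integrate to a map
$F:\C\to\H^2$, unique up to an orientation-preserving isometry. The map
$X_{h,\sigma}=(F,h)$ is conformal and harmonic, with induced metric
\[
ds=\tfrac12\left(|Q|^2e^u+|P|^2e^{-u}\right)|dz|\ \geq\ |dw| .
\]
As $P$ and $Q$ are coprime, $X_{h,\sigma}$ is a complete minimal
immersion, and $\nu=\sigma$ on $Z$. By Lemma~\ref{lem:decay}, its total
curvature is
\[
-\lim_{R\to\infty}\int_{|z|=R}*d\big(\log|w'|+\log\cosh\omega\big)
=-2\pi d .
\]
This proves the existence part of the following theorem.

\begin{theorem}\label{th:class}
  Let $h$ be a harmonic polynomial of degree $d+1\geq1$, and let
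  $\sigma$ assign a sign to each critical point of $h$.
  \begin{enumerate}
  \item There is a conformal minimal immersion
    $X_{h,\sigma}:\C\to\H^2\times\R$ with height $h$ and with
    $\nu=\sigma$ at the critical points. It is unique up to an
    orientation-preserving isometry of $\H^2$. It is complete and has
    total curvature $-2\pi d$.
  \item Every complete simply-connected minimal surface of finite total
    curvature in $\H^2\times\R$ is parameterized by some
    $X_{h,\sigma}$.
  \item $X_{h,\sigma}$ and $X_{\tilde h,\tilde\sigma}$ agree up to a
    reparameterization and an ambient isometry if and only if there is
    a similarity $\psi$ of $\C$ with
    $\tilde h\circ\psi=\pm h+\mathrm{const}$ and
    $\tilde\sigma\circ\psi=\pm\sigma$, the two signs being independent.
  \item For $d=0$ the surface is a vertical plane. For $d\geq1$ it is a
    vertical graph if and only if $\sigma$ is constant, and then it is
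    congruent to the Scherk graph of $h$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Consider two immersions with the same $h$ and $\sigma$. The
  difference of their functions $\omega$ solves~\eqref{eq:diff} on all
  of $\C$, and it tends to zero at infinity by Lemma~\ref{lem:decay}.
  So it vanishes, by the maximum principle, and~\eqref{eq:smooth} gives
  the uniqueness in item 1.

  A surface as in item 2 is not compact, so it is conformally $\C$ by
  Theorem~\ref{th:hr}. Its height is not constant, since a slice has
  infinite total curvature. The entire function $h_z$ has at most a
  pole at infinity, so $h$ is a polynomial. Item 2 now follows from
  uniqueness.

  A congruence induces a conformal or anticonformal diffeomorphism of
  $\C$, that is, a similarity. It preserves $\nu$ up to sign, and the
  height up to a sign and a constant. Conversely, given $\psi$ as in
  item 3, we compose $X_{\tilde h,\tilde\sigma}\circ\psi$ with an
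  isometry of $\R$ and, if necessary, a reflection of $\H^2$. The
  result has data $(h,\sigma)$, and item 1 applies.

  If $d=0$, then $\omega=0$. If $d\geq1$ and $\sigma\equiv1$,
  uniqueness identifies $X_{h,\sigma}$ with $X^0$, and a reflection of
  $\H^2$ changes $\sigma$ into $-\sigma$. If $\sigma$ is not constant,
  the Jacobian of $F$ takes both signs, so $F$ is not injective.
\end{proof}

\begin{remark}\label{rem:count}
  The polynomial $w'$ depends on $2d+2$ real parameters and the
  similarities on four. So for $d\geq1$ the disks of total curvature
  $-2\pi d$ depend on $2d-2$ parameters. For $d=1$ there is only one,
  as proved in~\cite{pr}. Replacing $w$ by $e^{i\theta}w$ does not
  change $\omega$, and produces the associate family of~\cite{d,hst}.
\end{remark}

\section{Embeddedness of minimal disks}
\label{sec:emb}

We measure the interaction between the upward and the downward points
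by
\[
\E(h,\sigma)=\sum_{p\in Z_+}\ \sum_{q\in Z_-}m_p\,m_q\,e^{-\rho(p,q)} .
\]

\begin{theorem}\label{th:emb}
  There is a universal constant $\varepsilon_0>0$ such that
  $X=X_{h,\sigma}$ is a proper embedding whenever
  $\E(h,\sigma)\leq\varepsilon_0$. In that case, if $d\geq1$ and $X^0$
  parameterizes the Scherk graph of $h$, then
  \begin{equation}\label{eq:bilip}
    \dist(X(p),X(q))\geq\tfrac18\dist(X^0(p),X^0(q))
    \qquad\mbox{for all } p,q\in\C .
  \end{equation}
\end{theorem}

We may assume $d\geq1$. As $X^0$ is a proper embedding, it suffices to
prove~\eqref{eq:bilip}. We will show that $F\circ(F^0)^{-1}$ almost
preserves distances on every disk of radius $2$ centered in $\Pi$.
According to the disk, it is close to an isometry which preserves or
which reverses orientation. The negative curvature of $\H^2$ will then
control the large distances.

A superscript $0$ marks the objects associated to $X^0$. Throughout
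this section, gradients, Laplacians and areas on $\C$ refer to the
metric $\cosh\omega^0|dw|$ of the Scherk graph $S$. For $o\in\Pi$ we
put
\[
W_\pm(o)=\sum_{p\in Z_\pm}m_p\,e^{-\dist(o,F^0(p))} .
\]
The triangle inequality and~\eqref{eq:rho} give
\begin{equation}\label{eq:W}
  W_+(o)\,W_-(o)\leq\E(h,\sigma)\qquad\mbox{for every } o\in\Pi .
\end{equation}

The function $v=\omega^0-\omega$ is smooth on $\C\setminus Z_-$ and
tends to zero at infinity. Near $q\in Z_-$ it is $-2m_q\log|z-q|$ plus
a smooth function. By~\eqref{eq:diff} and the maximum principle,
$v\geq0$. The same argument applies to $-\sigma$, so
$|\omega|\leq\omega^0$. Hence, as distributions on $S$,
\begin{equation}\label{eq:v}
  \Delta v=c\,v-4\pi\sum_{q\in Z_-}m_q\,\mathbf{1}_q,
  \qquad 1-(\nu^0)^2\leq c\leq2 ,
\end{equation}
where $\mathbf{1}_q$ is the unit point mass at $q$. The bounds hold
because $c\cosh^2\omega^0$ is the mean value of $\cosh2s$ over
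$\omega\leq s\leq\omega^0$.

\begin{assertion}\label{as:int}
  For every $o\in\Pi$,
  \[
  \int_S\frac{v}{\cosh^3\dist(o,F^0)}\;dA\ \leq\ 4\pi\,W_-(o).
  \]
\end{assertion}

\begin{proof}
  Let $f=\cosh\dist(o,F^0)$ and $\varphi=1/f$. On $\H^2$, the Hessian
  of $\cosh\dist(o,\cdot)$ is this same function times the metric. The
  map $F^0$ is harmonic, and the singular values of $dF^0$ are $1$ and
  $\nu^0$. Therefore
  \[
  \Delta f=\big(1+(\nu^0)^2\big)f,\qquad|\nabla f|^2\leq f^2-1 .
  \]
  It follows that $|\nabla\varphi|\leq1$ and
  \[
  \Delta\varphi=-\frac{\Delta f}{f^2}+\frac{2|\nabla f|^2}{f^3}
  \leq\big(1-(\nu^0)^2\big)\varphi-2\varphi^3
  \leq c\,\varphi-2\varphi^3 .
  \]
  We apply Green's formula to $v$ and $\varphi$ on $\{|z|<R\}$. The
  length of the boundary grows polynomially in $R$, so the boundary
  terms tend to zero by Lemma~\ref{lem:decay}. Using~\eqref{eq:v}, we
  obtain
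  \[
  2\int_S\varphi^3v\leq\int_S(c\,\varphi-\Delta\varphi)\,v
  =4\pi\sum_{q\in Z_-}m_q\,\varphi(q)\leq8\pi\,W_-(o).\qedhere
  \]
\end{proof}

The part of $S$ over a disk of $\H^2$ can have infinite diameter, so a
pointwise bound for $v$ would not be enough in the next step. The
integral bound makes the errors summable.

\begin{assertion}\label{as:local}
  Let $o\in\Pi$ satisfy $\min\{W_+(o),W_-(o)\}\leq\varepsilon<e^{-5}$.
  If $F^0(p)$ and $F^0(q)$ lie in $B(o,2)$, then
  \[
  \big|\dist(F(p),F(q))-\dist(F^0(p),F^0(q))\big|
  \leq C\varepsilon\min\{d_S(p,q),1\}.
  \]
\end{assertion}

\begin{proof}
  A reflection of $\H^2$, applied to $F$, exchanges $Z_+$ and $Z_-$ and
  does not affect the conclusion. So we assume
  $W_-(o)\leq\varepsilon$. Then $F^0(Z_-)$ is disjoint from $B(o,5)$.

  The set $\Omega=(F^0)^{-1}(B(o,2))$ is connected, because
  $\Pi\cap B(o,2)$ is convex. Let $\{p_j\}$ be a maximal subset of
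  $\Omega$ whose points are at mutual distance $d_S\geq1$, and let
  $B_j(r)$ be the open intrinsic disk of $S$ of radius $r$ centered at
  $p_j$. These disks are convex, since $S$ is complete,
  simply-connected and of non-positive curvature. The disks $B_j(1)$
  cover $\Omega$. The disks $B_j(3)$ project into $B(o,5)$, and each
  point lies in at most $C$ of them, by Lemma~\ref{lem:scherk} and area
  comparison.

  On $B_j(3)$ we have $v\geq0$ and $\Delta v=cv$ with $0\leq c\leq2$.
  Interior elliptic estimates, which are uniform by
  Lemma~\ref{lem:scherk}, give
  \[
  \alpha_j:=\sup_{B_j(2)}\big(v+|\nabla v|\big)
  \leq C\int_{B_j(3)}v\,dA .
  \]
  From Assertion~\ref{as:int} we deduce
  \begin{equation}\label{eq:sum}
    \sum_j\alpha_j\leq C\varepsilon .
  \end{equation}

  For $z\notin Z$, let $g(z)$ be the isometry of $\H^2$ which takes the
  frame $(e_1^0,e_2^0)$ at $F^0(z)$ to the frame $(e_1,e_2)$ at $F(z)$.
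  It extends smoothly to $Z_+$. Indeed, $X^0$ corresponds to the
  factorization $w'=(PQ)\cdot1$, so $g$ takes $\widehat e^{\,0}$ to
  $e^{2i\arg Q}\,\widehat e$. For a unit tangent vector $\xi$ of $S$ at
  $z$, consider the Killing field $g^{-1}dg(\xi)$ of $\H^2$.
  By~\eqref{eq:frame}, its value at $F^0(z)$ is
  \[
  (\cosh\omega-\cosh\omega^0)\,dx(\xi)\,e_1^0
  +(\sinh\omega-\sinh\omega^0)\,dt(\xi)\,e_2^0 ,
  \]
  and its angular velocity at that point is $-{*dv}(\xi)$. Since
  $|\omega|\leq\omega^0$, the vector above has length at most
  $v\cosh\omega^0|dw(\xi)|=v$. Hence, if $F^0(z)\in B(o,5)$, this
  Killing field has length at most $C(v+|\nabla v|)(z)$ on $B(o,2)$.

  It follows that the map $G(z)=g(z)F^0(q)$ is $C\alpha_j$-Lipschitz on
  $B_j(2)$. If $d_S(p,q)\leq1$, then $p$ and $q$ lie in the same
  $B_j(2)$, and $\dist(G(p),G(q))\leq C\varepsilon\,d_S(p,q)$. In
  general, as $\Omega$ is connected, $p$ and $q$ are joined by a finite
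  chain of distinct disks $B_j(1)$, each meeting the next one.
  Then~\eqref{eq:sum} gives $\dist(G(p),G(q))\leq C\varepsilon$.
  Finally, $G(q)=F(q)$ and $\dist(F(p),G(p))=\dist(F^0(p),F^0(q))$, so
  the assertion follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:emb}]
  Take $\varepsilon_0=\varepsilon^2$, where $\varepsilon<e^{-5}$ is a
  small universal constant. By~\eqref{eq:W}, Assertion~\ref{as:local}
  applies at every $o\in\Pi$. Fix $p,q\in\C$ and let
  $\ell=\dist(F^0(p),F^0(q))$.

  Suppose first that $\ell<1$, and take $o=F^0(p)$. As $X$ and $X^0$
  have the same height, Assertion~\ref{as:local} and
  Lemma~\ref{lem:scherk} give
  \begin{align*}
    \dist(X(p),X(q))
    &\geq\dist(X^0(p),X^0(q))-C\varepsilon\min\{d_S(p,q),1\}\\
    &\geq(1-C\varepsilon/c_0)\dist(X^0(p),X^0(q)).
  \end{align*}
  This implies~\eqref{eq:bilip} if $\varepsilon$ is small.

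  Suppose now that $\ell\geq1$. We use the usual argument for broken
  geodesics in $\H^2$. Divide the segment from $F^0(p)$ to $F^0(q)$,
  which lies in $\Pi$, into $n=\lfloor\ell\rfloor$ equal parts of
  length $\lambda\in[1,2)$. Let $o_0,\dots,o_n$ be the division points,
  and let $y_i=F((F^0)^{-1}(o_i))$. Assertion~\ref{as:local} at $o_i$
  shows that
  \[
  |\dist(y_i,y_{i\pm1})-\lambda|\leq C\varepsilon,\qquad
  |\dist(y_{i-1},y_{i+1})-2\lambda|\leq C\varepsilon .
  \]
  If $\varepsilon$ is small, the broken geodesic $y_0y_1\cdots y_n$ has
  sides of length at least $1/2$ and, by the law of cosines, exterior
  angles at most $\pi/12$.

  Along this curve, let $r$ be the distance to $y_0$ and $\vartheta$
  the angle between the tangent vector and $\nabla r$. On each side,
  $r'=\cos\vartheta$ and $\sinh r\sin\vartheta$ is constant. We have
  $\vartheta=0$ on the first side. If $\vartheta\leq\pi/4$ at the end
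  of a side, then $\vartheta\leq\pi/3$ at the beginning of the next
  one, and so all along it. On this next side $r$ increases by at least
  $1/4$, and at its end
  \[
  \sin\vartheta\leq e^{-1/4}\sin(\pi/3)<\sin(\pi/4).
  \]
  By induction, $\dist(F(p),F(q))\geq n/4\geq\ell/8$. As the heights of
  $X$ and $X^0$ agree, \eqref{eq:bilip} follows.
\end{proof}

A pair $(P,Q)$ of coprime polynomials determines a disk, with $w'=PQ$
as in Section~\ref{sec:class}. We say that it has {\it type} $(a,b)$ if
$\deg P=a$ and $\deg Q=b$. The pairs of type $(a,b)$ form an open
subset of full measure in the space $\C^{a+b+2}$ of coefficients.

\begin{corollary}\label{cor}
  Let $a,b\geq1$ and $d=a+b$.
  \begin{enumerate}
  \item A disk of type $(a,b)$ is properly embedded if
    $\rho(p,q)\geq\log(ab/\varepsilon_0)$ for all $p\in Z_+$ and
    $q\in Z_-$.
  \item Given $(P,Q)$ of type $(a,b)$, for all but finitely many
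    $\theta\in[0,2\pi)$ the disk determined by $(Re^{i\theta}P,Q)$ is
    properly embedded for every large $R$.
  \item In the ball of radius $R$ centered at the origin of
    $\C^{a+b+2}$, the pairs which do not give properly embedded disks
    lie in a set whose relative volume tends to zero as $R\to\infty$.
  \item There is a $(2d-2)$-parameter family of pairwise non-congruent,
    properly embedded disks of type $(a,b)$. They have total curvature
    $-2\pi d$ and are not vertical graphs.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Item 1 is immediate from Theorem~\ref{th:emb}. For the others, let
  $\mu=\mu(P,Q)$ be the minimum of $|\re(c-c')|$ over the pairs of
  distinct critical values $c,c'$ of $w$. We claim that
  $\rho(p,q)\geq\mu$ for distinct $p,q\in Z$. We may assume $\mu>0$.
  The only critical value in the strip $\{|x-x(p)|<\mu\}$ is $w(p)$. So
  the component of its preimage which contains $p$ is a cyclic branched
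  covering of the strip, and has no other critical point. A path from
  $p$ to $q$ must leave this component, which proves the claim.

  Thus the disk is properly embedded if $\mu\geq\log(ab/\varepsilon_0)$.
  Now $\mu(Re^{i\theta}P,Q)=R\,\mu(e^{i\theta}P,Q)$, and the last
  factor vanishes for only finitely many $\theta$. This proves item 2.
  By Fubini's theorem, it also shows that the zero set of the
  semi-algebraic function $\mu$ has measure zero. Since
  $\mu(RP,RQ)=R^2\mu(P,Q)$, the exceptional pairs in item 3, rescaled
  to the unit ball, lie in $\{\mu<R^{-2}\log(ab/\varepsilon_0)\}$.
  These sets decrease to $\{\mu=0\}$, and item 3 follows.

  Finally, take a pair for which $w$ has $d$ distinct critical values.
  After multiplying $P$ by a suitable constant we have
  $\mu>\log(ab/\varepsilon_0)$, and this persists in a neighborhood of
  the pair. Item 4 follows from Theorem~\ref{th:class} and
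  Remark~\ref{rem:count}.
\end{proof}

For instance, the disks of type $(1,1)$ are given by
$w'=\kappa(z^2-1)$, with $\kappa\in\C\setminus\{0\}$ and opposite signs
at $\pm1$. They are embedded as soon as
$\frac43|\re\kappa|\geq\log(1/\varepsilon_0)$, for any value of
$\im\kappa$.

\section{Non-embedded examples}
\label{sec:sharp}

We now show that the criterion cannot be essentially improved. The
examples have saddle points at very different heights, and near each of
them they look like the Scherk graph over an ideal quadrilateral. So we
first describe that graph. We use the upper half-plane model of $\H^2$,
with coordinate $\zeta$, and we set
\[
\Gamma(x)=ie^{-x},\qquad U_\tau(\zeta)=\zeta+\tau,\qquad
V_\tau(\zeta)=\frac{\zeta}{1+\tau\zeta}\qquad(\tau\in\R).
\]

Consider the disk with $w=x_0+it_0+z^2$ and sign $\sigma$. Its level
set $\{t=t_0\}$ divides it into two upper and two lower half-planes of
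the flat metric. By~\eqref{eq:frame} and Lemma~\ref{lem:decay}, in each
of them the curves $x\mapsto F(x,t)$ converge with their frames, as
$|t|\to\infty$, to a geodesic with arc-length parameter $x$. A vertical
line $\{x=x_1\}$ of the flat surface, with $x_1\neq x_0$, goes from a
lower half-plane to an upper one.

\begin{assertion}\label{as:square}
  Normalize $F$ so that the geodesic of this lower half-plane is
  $\Gamma$.
  \begin{enumerate}
  \item If $x_1<x_0$, the geodesic of the upper half-plane is
    $U_\tau\circ\Gamma$, with $\tau=\sigma\sqrt2\,e^{-x_0}$. The
    geodesic of the other upper half-plane has endpoints $0$ and
    $\tau/2$.
  \item If $x_1>x_0$, the geodesic of the upper half-plane is
    $V_\tau\circ\Gamma$, with $\tau=\sigma\sqrt2\,e^{x_0}$.
  \end{enumerate}
\end{assertion}

\begin{proof}
  For item 1, a dilation and the reflection $\zeta\mapsto-\bar\zeta$
  reduce us to $x_0=0$ and $\sigma=1$. As $F$ is a diffeomorphism onto
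  an ideal quadrilateral, the four limit geodesics are sides of it. By
  the uniqueness in Theorem~\ref{th:class}, $z\mapsto iz$ induces a
  rotation of order four around $F(0)$. So the quadrilateral is
  regular, and the four half-planes correspond to its sides in cyclic
  order. Likewise, the reflection $x\mapsto-x$ of each half-plane
  induces a reflection of $\H^2$ fixing $F(0)$. Hence $x=0$ is the
  point of each side which is closest to $F(0)$.

  By Lemma~\ref{lem:decay}, the length of the image by $F$ of the line
  $\{x=x_1\}$ tends to zero as $x_1\to-\infty$. So the upper geodesic
  is $x\mapsto\tau+ie^{-x}$ for some real $\tau$. We have $\tau>0$,
  since $F_t$ is a positive multiple of $e_2$, and $e_2$ points to the
  right along $\Gamma$. The regular quadrilateral therefore has
  vertices $\infty,0,\tau/2,\tau$ and center $(1+i)\tau/2$. The point
  of $\Gamma$ closest to the center is $i\tau/\sqrt2$, and it must be
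  $\Gamma(0)=i$. Thus $\tau=\sqrt2$. The side opposite to the one
  joining $\tau$ and $\infty$ joins $0$ and $\tau/2$.

  Item 2 follows from item 1 by applying $x\mapsto-x$ together with
  $\zeta\mapsto1/\bar\zeta$. This operation preserves $\Gamma$ and
  $\sigma$, and conjugates $U_\tau$ to $V_\tau$.
\end{proof}

\begin{theorem}\label{th:sharp}
  Let $a,b\geq1$ and $2ab-b<e^s<2ab$. Then there is a non-embedded disk
  of type $(a,b)$ with $\rho(p,q)\geq s$ for all $p\in Z_+$ and
  $q\in Z_-$.

  Consequently, the infimum of the separations between $Z_+$ and $Z_-$
  which force embeddedness in type $(a,b)$ lies between $\log(2ab)$ and
  $\log(ab/\varepsilon_0)$. In every such type, Theorem~\ref{th:emb}
  fails with any constant greater than $1/2$.
\end{theorem}

\begin{proof}
  Let $d=a+b$. For large $n$, put
  \[
  c_j=\frac s2+ijn\quad(1\leq j\leq a),\qquad
  c_j=-\frac s2+ijn\quad(a<j\leq d).
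  \]
  Let $r_j$ be the horizontal ray which starts at $c_j$ and goes away
  from the imaginary axis. Take copies $\C_0,\dots,\C_d$ of the
  $w$-plane and, for each $j\geq1$, glue $\C_j$ crosswise to $\C_0$
  along $r_j$. We get a connected branched covering of the plane of
  degree $d+1$, with $d$ simple branch points $p_1,\dots,p_d$. Its
  Euler characteristic is $1$, so it is given by a polynomial $w_n$. We
  give the sign $+1$ to $p_1,\dots,p_a$ and $-1$ to the other points,
  and we call $X_n=(F_n,\im w_n)$ the corresponding disk. Clearly
  $\rho\geq s$ between points of opposite signs.

  The flat disk of radius $n/2$ around $p_j$ is isometric to the same
  disk in the model $w=c_j+z^2$. On it, the difference between
  $\omega_n$ and the solution of the model with the same sign
  satisfies~\eqref{eq:diff}. By Lemma~\ref{lem:decay} and the maximum
  principle, this difference is at most $Ce^{-n/4}$. Hence, up to
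  isometries, $X_n$ converges to the model near each $p_j$, smoothly on
  compact sets which avoid $p_j$.

  Let $\Lambda_0\subset\C_0$ and $\Lambda_1\subset\C_1$ be the segments
  $\{x=0,\ n\leq t\leq(d+1)n\}$. Their initial points are at the fixed
  distance $s/2$ from $p_1$. We normalize $F_n$ so that its limit near
  $p_1$ is placed as in Assertion~\ref{as:square}, with respect to the
  line containing $\Lambda_0$. On $\Lambda_0$ we have
  $\delta\geq\min_j|t-jn|$, and on $\Lambda_1$ we have $\delta\geq t-n$.
  Fix $T\geq1$, and remove from $\Lambda_0$ the intervals $|t-jn|<T$,
  $1\leq j\leq d$, and from $\Lambda_1$ the interval $t<n+T$.
  By~\eqref{eq:frame} and Lemma~\ref{lem:decay}, the total variation of
  the frame on what remains is at most $Cd\,e^{-T/2}$, uniformly in
  $n$. Letting $n\to\infty$ and then $T\to\infty$, we see that the
  frames at the final points of $\Lambda_0$ and $\Lambda_1$ converge.
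  Their limits are obtained by composing the transitions in
  Assertion~\ref{as:square}.

  On the lines $\{t=(d+1)n\}$ of $\C_0$ and $\C_1$ we have
  $\delta\geq n$. So their images by $F_n$ converge, in the $C^1$ sense
  on compact sets, to the geodesics defined by those limit frames. Put
  $\tau=\sqrt2\,e^{-s/2}$. The geodesic coming from $\C_1$ has
  endpoints $0$ and $\tau/2$. The one coming from $\C_0$ is
  $(U_\tau)^a\circ(V_{-\tau})^b\circ\Gamma$, and its endpoints are
  \[
  a\tau\qquad\mbox{and}\qquad
  a\tau-\frac1{b\tau}=\tau\Big(a-\frac{e^s}{2b}\Big).
  \]
  The first is greater than $\tau/2$, and the second lies in
  $(0,\tau/2)$ by the choice of $s$. So the two geodesics cross
  transversely. For large $n$, two different level curves of $X_n$ at
  height $(d+1)n$ cross, and $X_n$ is not an embedding.

  These disks have $\E\leq ab\,e^{-s}$. The last two statements follow
  from item 1 of Corollary~\ref{cor} and from letting $e^s$ tend to
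  $2ab$.
\end{proof}

\end{document}
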